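# A short proof of the central moment inequality for Stein couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Ross and Wen bounded the even central moments of any random variable that admits an approximate Stein coupling. We give a short proof of a stronger inequality. One pointwise use of the arithmetic–geometric mean inequality makes the estimate linear in the unknown norm. The resulting bound keeps only the first two terms of the binomial sum in their theorem. It holds for all real moments of order at least two, and its leading constant is optimal.

## 1. Known results and the new statement

Write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$. Let $W,W',G,R$ be real random variables, with $W$ and $R$ integrable, and put
$$\mu=\mathbb EW,\qquad X=W-\mu,\qquad X'=W'-\mu,\qquad D=W'-W.$$
They form an *approximate Stein coupling* if
$$\mathbb E\big[G\,(f(W')-f(W))\big]=\mathbb E\big[(X+R)f(W)\big]\tag{1}$$
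for all $f$ for which the expectations exist. The coupling is *exact* if $R=0$. Stein couplings were introduced by Chen and Röllin [4]. Throughout we assume, as in [1], that
$$\big|\mathbb E[R\mid W]\big|\le\varepsilon|X|+T\tag{2}$$
for a constant $0\le\varepsilon<1$ and a random variable $T\ge0$.

The main theorem of Barbour, Ross and Wen is the following.

**Theorem A** ([1, Theorem 2.1]). *Let $k$ be a positive integer, and suppose that $\|G\|_{2k}\le A$ and $\|D\|_{2k}\le B$, with $A>0$. Then*
$$
\begin{aligned}
\|W-\mu\|_{2k}
&\le\frac{A}{1-\varepsilon}\left[\left(1+\sqrt{\frac{B(1-\varepsilon)}{A(2k-1)}}\right)^{2k-1}-1\right]+\frac{\|T\|_{2k}}{1-\varepsilon}\\
&\le\sqrt{\frac{(2k-1)AB}{1-\varepsilon}}\,\exp\left\{\sqrt{\frac{B(1-\varepsilon)(2k-1)}{A}}\right\}+\frac{\|T\|_{2k}}{1-\varepsilon}.
\end{aligned}
$$

We know of no better bound in this generality, and of no proof other than the one in [1]. For special couplings there are related moment inequalities: Chatterjee [2, Theorem 1.5(iii)] treats exchangeable pairs, and Chen, Raič and Thành [3, Proposition 2.1] treat zero-bias couplings.

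We prove the following.

**Theorem 1.** *Let $k\ge1$ be real, and suppose that $\|G\|_{2k}\le A<\infty$ and $\|D\|_{2k}\le B<\infty$. Then*
$$\|W-\mu\|_{2k}\le\sqrt{\frac{(2k-1)AB}{1-\varepsilon}}+(k-1)B+\frac{\|T\|_{2k}}{1-\varepsilon}.\tag{3}$$

Finiteness of the left side is part of the conclusion. The bound (3) equals the first bound of Theorem A when $k=1$, and is strictly smaller for integers $k\ge2$ when $B>0$ and the bounds are finite. The exponential factor is replaced by the additive term $(k-1)B$.

Section 2 contains the complete proofs of Theorems 1 and A. Section 3 compares the argument with the original. Section 4 and the appendix are supplements: they show that the leading constant is optimal and cover the other general moment inequalities of [1].

## 2. The proof

**Proof of Theorem 1.** Write $\|\cdot\|=\|\cdot\|_{2k}$ and $\varphi(x)=\operatorname{sgn}(x)|x|^{2k-1}$. Let $Y$ and $Y'$ be the points of $[-M,M]$ nearest to $X$ and $X'$, so that $|Y'-Y|\le|D|$. By monotone convergence as $M\to\infty$, it suffices to bound $y=\|Y\|$ by the right side of (3). We may assume that $(1-\varepsilon)y>\|T\|$, so that
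$$c:=1-\varepsilon-\|T\|/y>0.$$

The variable $Y$ has the sign of $X$, and $|Y|\le|X|$. So Hölder's inequality, (2) and (1) give, in turn,
$$c\,y^{2k}\le\mathbb E\big[((1-\varepsilon)|X|-T)\,|Y|^{2k-1}\big]\le\mathbb E[(X+R)\varphi(Y)]=\mathbb E\big[G(\varphi(Y')-\varphi(Y))\big].\tag{4}$$

Put $S=\sqrt{(2k-1)|GD|/c}$. By the mean value theorem, and then the arithmetic–geometric mean inequality with weights $1/k$ and $1-1/k$,
$$\frac{G(\varphi(Y')-\varphi(Y))}{c}\le S^2\,(|Y|+|D|)^{2k-2}\le\left(\frac{S+(k-1)(|Y|+|D|)}{k}\right)^{2k}.\tag{5}$$

Take expectations and $2k$-th roots. By (4) and the triangle inequality, $ky\le\|S\|+(k-1)(y+B)$. Cancelling $(k-1)y$ and applying Cauchy–Schwarz to $\|S\|$, we get
$$y\le\sqrt{(2k-1)AB/c}+(k-1)B.\tag{6}$$

Finally, multiply (6) by $c$ and use $c\le1-\varepsilon$ on the right:
$$(1-\varepsilon)y-\|T\|\le\sqrt{(1-\varepsilon)(2k-1)AB}+(1-\varepsilon)(k-1)B.\qquad\blacksquare$$

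**Proof of Theorem A.** Put $m=2k-1$, $a=A/(1-\varepsilon)$ and $u=\sqrt{B/(am)}$. The first two terms on the right of (3) add up to
$$a\Big[mu+\tbinom m2u^2\Big]\le a\big[(1+u)^m-1\big]\le a\,mu\,e^{mu}.$$
After adding $\|T\|_{2k}/(1-\varepsilon)$, the last two expressions are the two bounds of Theorem A. $\blacksquare$

## 3. Comparison with the original proof

The proof in [1] expands $(X+D)^{2k-1}-X^{2k-1}$ into $2k-1$ terms. It estimates each resulting mixed moment by Hölder's inequality, with exponents depending on the term, and sums the estimates. This produces the implicit inequality
$$(1-\varepsilon)\|X\|\le A\big[(1+B/\|X\|)^{2k-1}-1\big]+\|T\|,$$
which has degree $2k$ in the unknown. To extract a bound, that proof introduces the threshold $\sqrt{(2k-1)AB/(1-\varepsilon)}$. It treats solutions above the threshold by substitution, and solutions below it by a second expansion.

Here the pointwise inequality (5) replaces the expansion, the mixed moments, the summation and the threshold argument. The unknown appears as $ky$ on one side and $(k-1)y$ on the other, so it is found by subtraction. The remainder enters only through the number $c$. For an exact coupling $c=1$, and the proof ends at (6).

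The truncation supplies a step that is missing from [1], where a power of $\|X\|_{2k}$ is cancelled without first being shown finite. If finiteness is granted, one can take $Y=X$ throughout.

The individual tools are classical. Testing a Stein identity with a power, and estimating its increment through the derivative, appear in [2] and in the proof of [1, Theorem 2.2]. Those arguments need exchangeability or the hypothesis $\|X'\|\le\|X\|$. Absorbing an unknown moment by the arithmetic–geometric mean inequality is a standard device for Rosenthal-type bounds (compare [3]). The new observation is that the grouping in (5) needs neither hypothesis and loses nothing against Theorem A.

## 4. Supplements

### Removing a factor $\sqrt2$ from the companion bound

Let $r\ge2$ be real, and let $\sigma^2=\operatorname{Var}W\in(0,\infty)$. Suppose that $G,D\in L^r$ and that $\|T\|_r\le\varepsilon'\sigma$, where $\varepsilon+\varepsilon'<1$.

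By Theorem 1, $X$ and $X'$ lie in $L^r$. We may therefore let $M\to\infty$ in the two outer terms of (4), with $2k=r$, using dominated convergence. Since $\sigma\le\|X\|_r$, this gives
$$(1-\varepsilon-\varepsilon')\|X\|_r^r\le\mathbb E\big[G(\varphi(X')-\varphi(X))\big],\qquad\varphi(x)=\operatorname{sgn}(x)|x|^{r-1}.\tag{7}$$

**Corollary 2.** *If in addition $\|X'\|_r\le\|X\|_r$, then*
$$\|W-\mu\|_r\le\sqrt{\frac{(r-1)\|G\|_r\|D\|_r}{1-\varepsilon-\varepsilon'}}.$$

Theorem 2.2 of [1] is this statement for integer $r$, with $2(r-1)$ in place of $r-1$. (The value $r=1$, for which the bound is zero, must be excluded there too.)

*Proof.* For $0\le\theta\le1$, the variable $X_\theta=(1-\theta)X+\theta X'$ satisfies $\|X_\theta\|_r\le\|X\|_r$. By Hölder's inequality, the right side of (7) is
$$(r-1)\int_0^1\mathbb E\big[GD|X_\theta|^{r-2}\big]\,d\theta\le(r-1)\|G\|_r\|D\|_r\|X\|_r^{r-2}.\qquad\blacksquare$$

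### The leading constant is optimal

It is noted in [1] that the leading constant must grow like $\sqrt r$. In fact $\sqrt{r-1}$ is the best value for every $r$, both in Theorem 1 (with $r=2k$) and in Corollary 2.

**Proposition 3.** *Fix $r\ge2$. Suppose that*
$$\|X\|_r\le C\sqrt{\|G\|_r\|D\|_r}+C'\|D\|_r$$
*for all exact Stein couplings with $\|X'\|_r\le\|X\|_r$, where $C,C'\ge0$ are constants. Then $C\ge\sqrt{r-1}$.*

*Proof.* Fix $0<q<1$ and $n\ge1$. Put $x_{-1}=0$ and $x_j=q^{-j}$ for $0\le j\le n$. Let $J\in\{0,\dots,n\}$ have probabilities $\pi_j$ proportional to $q^{rj}$, and let $\xi$ be an independent uniform sign. Define
$$W=\xi x_J,\qquad W'=\xi x_{J-1},\qquad G=-\frac{\xi}{\pi_J}\sum_{i=J}^n\pi_ix_i.$$
Then $\mu=0$ and $|W'|\le|W|$. Exchanging the order of summation and telescoping gives
$$\mathbb E[G(f(W')-f(W))]=\mathbb E\sum_{i=0}^n\pi_i\,\xi x_i\,(f(\xi x_i)-f(0))=\mathbb E[Wf(W)],$$
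so this is an exact Stein coupling.

Summing a geometric series gives $|G|\le|W|/(1-q^{r-1})$. Every value of $J$ contributes equally to $\mathbb E|W|^r$, so
$$\frac{\|D\|_r^r}{\|W\|_r^r}=\frac{1+n(1-q)^r}{n+1}.$$
Letting $n\to\infty$ in the assumed inequality yields
$$1\le C\sqrt{\frac{1-q}{1-q^{r-1}}}+C'(1-q).$$
Now let $q\uparrow1$. $\blacksquare$

## Appendix. The two refinements near normality

For completeness we also derive Theorems 2.3 and 2.4 of [1]. We claim no new idea here: the argument is that of [1], with Taylor's remainder in place of the binomial sums.

Let $k$ be a positive integer and $m=2k-1$. Assume the hypotheses of (7) with $r=2k$, and let $\|G\|_{2k}\le A$ and $\|D\|_{2k}\le B$. Suppose that, for some $\varepsilon_3,\tau\ge0$ and some random variable $T_2\ge0$,
$$\big|\mathbb E[GD\mid W]-\sigma^2\big|\le\varepsilon_3X^2+T_2,\qquad\|T_2\|_k\le\tau\sigma^2.$$
Put
$$\delta=1-\varepsilon-\varepsilon'-m\varepsilon_3,\qquad h=e^{5/2}\sigma^{-3}AB^2\sqrt{(k-1)/2},\qquad\eta=\delta-m\tau-h.$$
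With $N$ standard normal, the two theorems are as follows.

**(a)** *If $\delta>0$, then*
$$\|X\|_{2k}^2\le\frac{m\sigma^2}{\delta}\left(1+\tau+\frac{(k-1)AB^2}{\sigma^3\sqrt m}\,e^{B\sqrt m/\sigma}\right).$$

**(b)** *If $\eta>0$ and $\sigma\ge B\sqrt{em}$, then $\|X\|_{2k}\le\sigma\|N\|_{2k}/\sqrt\eta$.*

*Proof.* Both claims are trivial for $k=1$. For $2\le l\le k$, put $n=2l-1$ and $y=\|X\|_{2l}$, so that $\sigma\le y<\infty$. Taylor's theorem gives
$$\big|(X+D)^n-X^n-nDX^{n-1}\big|\le n(l-1)D^2(|X|+|D|)^{n-2}.$$
Insert this into (7) with $r=2l$, and apply Hölder's inequality:
$$\delta y^{2l}\le n\sigma^2\big(\mathbb EX^{2l-2}+\tau y^{2l-2}\big)+n(l-1)AB^2y^{2l-3}e^{nB/y}.\tag{8}$$

For (a), take $l=k$. We may assume $y\ge\sigma\sqrt m$. Use $\mathbb EX^{2k-2}\le y^{2k-2}$ and divide (8) by $\delta y^{2k-2}$.

For (b), we show by induction on $l$ that $\mathbb EX^{2l}\le(\sigma^2/\eta)^l\,\mathbb EN^{2l}$. This is clear for $l=1$, as $\eta\le1$. By concavity of the logarithm,
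$$\log\mathbb EN^{2l}=\sum_{j=1}^l\log(2j-1)\ge\frac12\int_0^{2l}\log x\,dx=l\log(2l/e).$$
In the inductive step we may therefore assume $y\ge\sigma\sqrt{n/e}$. Then $nB/y\le1$. Since $(l-1)/\sqrt n\le\sqrt{(k-1)/2}$, the last term of (8) is at most $hy^{2l}$. Also $n\sigma^2\tau y^{2l-2}\le m\tau y^{2l}$. Hence
$$\eta\,\mathbb EX^{2l}\le n\sigma^2\,\mathbb EX^{2l-2}.$$
As $\mathbb EN^{2l}=n\,\mathbb EN^{2l-2}$, this completes the induction. $\blacksquare$
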